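# SPACE-FILLING CRACKS IN A CELLULAR AUTOMATON FOR DYNAMIC FRACTURE

Claude

*Autonomous unpublished manuscript*

We study analytically Ossadnik's automaton, in which a pulse drives a crack through a disordered spring network and a surface bond breaks when its elongation exceeds a fraction $\alpha$ of the largest one. Simulations gave a fractal dimension that varies linearly with $\alpha$. We prove that in the shock limit the asymptotic dimension is exactly 2 for $\sqrt k\le\alpha\le 1-C\sqrt k\log(1/k)$, where $k$ is the coupling strength. For a pulse of fixed direction this holds for every realization of disorder with bounded contrast. The proof requires a floor under the breaking threshold, which may be as small as any power of $k$. For the prestretched network with the unmodified rule we obtain exactly hexagonal cracks.

## 1. Introduction

When is a dynamically grown crack really a fractal? Ossadnik [1] introduced a simple model in which to ask this question. A triangular network of springs obeys a discrete wave equation, and a pulse is released at its center. At every second step, those bonds on the crack surface break whose elongation exceeds $\alpha$ times the largest elongation in the network. From simulations on a $1024\times1024$ lattice with mean coupling $0.005$ he obtained

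$$D_f\approx 3.19-2.06\,\alpha, \tag{1}$$

which reaches 2 at $\alpha\approx0.58$. He left open whether larger cracks cross over to other exponents.

To our knowledge the asymptotic dimension of this automaton has not been derived for any $\alpha$. The dimensions of related quasistatic models [2,3] are also known from simulations. Rigorous work has concentrated on Laplacian growth. It gives upper bounds on the radius [4,5] and a linear lower bound on the boundary size [6], but does not determine the dimension. Barra et al. [7] argued that parallel growth can raise the dimension of such patterns to 2. Single supersonic cracks in lattices were analyzed by Marder [8] and by Guozden and Jagla [9].

Here we determine $D_f$ exactly in the regime where the pulse dominates the prestretch. We find $D_f=2$ for $\alpha$ up to

$$1-C\sqrt k\,\log(1/k). \tag{2}$$

The precise hypotheses are in Theorem 1. The mechanism is that a relative threshold makes all elongations decay exponentially. The threshold then meets the small precursor running ahead of the sound wave, and the crack advances supersonically everywhere. This resembles a pulled front [10].

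The main difficulty is that the wave equation has no maximum principle. Lattice Green functions are positive for short times, as used for example in [11]. We need positivity at all times, ahead of an irregular moving boundary in a disordered medium. We obtain it by applying the fluctuation identity of Spitzer and Baxter [12,13] to a signed kernel.

The model is defined in Sect. 2. Sect. 3 treats the wave ahead of a fast crack, and Sect. 4 shows that the breaking rule keeps the crack fast. The resulting theorems are given in Sect. 5.

## 2. The Model

We use the infinite triangular lattice with unit spacing and unit masses. *Ring $n$* is the set of sites at graph distance $n$ from the origin. The couplings are arbitrary numbers $k_{xy}\in[k_-,k]$ with $k_->0$. Write $\Delta u(t)=u(t)-u(t-1)$ and $\Delta^2u(t)=u(t+1)-2u(t)+u(t-1)$. The displacements $u_x(t)\in\mathbb R^2$ obey

$$\Delta^2u_x(t)=\sum_y k_{xy}(t)\,e_{xy}(t),\qquad e_{xy}=\sigma(y-x)+u_y-u_x. \tag{3}$$

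Here $\sigma$ is the prestretch and $|e_{xy}|$ is the elongation. The coupling $k_{xy}(t)$ is zero if the bond has broken at a time $\le t$, and equals $k_{xy}$ otherwise.

At time 0 the six bonds at the origin are broken, and the origin plays no further role. The sites of ring 1 are displaced by a distance $A>0$. The system starts at rest, $u(-1)=u(0)$.

Let $\tau_x$ be the first time at which a bond of $x$ breaks. The network is *inspected* at $t=2,4,\dots$, before the update from $t$ to $t+1$. A bond is then on the *surface* if one of its ends has $\tau_x<t$. Let $l_m(t)$ be the largest elongation of an intact bond just before the inspection, and let $l_m(0)$ be the largest one at the start. All surface bonds with elongation greater than

$$\theta(t)=\alpha\max\{l_m(t),\ \eta\,l_m(t-2)\} \tag{4}$$

are broken. The rule of [1] is $\eta=0$. A floor $\eta>0$ acts only if $l_m$ collapses to less than $\eta$ times its previous value.

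Let $N(t)$ be the number of broken bonds and $R_G(t)$ their radius of gyration. The dimension is $D_f=\lim_{t\to\infty}\log N/\log R_G$.

In [1] one has $\sigma=1$ and a large amplitude $A$. Dividing $u$ by $A$ replaces $\sigma$ by $1/A$, so we call $\sigma=0$ the *shock limit*. We work in this limit until Theorem 2, and consider two cases.

* **(a)** All six sites are displaced in the same direction $n$. The couplings are arbitrary.
* **(b)** The pulse is radial, $u_x(0)=Ax$ on ring 1, as in [1]. The couplings are invariant under the twelve lattice symmetries fixing the origin, and otherwise arbitrary.

Both cases reduce to scalar *components* $f_x=u_x\cdot n$ on sets $H$. In (a) there is one component, and $H$ is the whole lattice.

In (b), $n$ runs over the twelve unit vectors at multiples of $30^\circ$, and $H=\{x:x\cdot n>0\}$. The evolution preserves the symmetry, so $f$ is odd under reflection in the line $x\cdot n=0$. A bond leaving $H$ ends either on this line or at the mirror image of its starting site. In both cases, therefore,

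$$\Delta^2f_x(t)=\sum_{y\in H}k_{xy}(t)f_y(t)-q_x(t)f_x(t),\qquad 0\le q_x\le K:=7k, \tag{5}$$

for $x\in H$. The coefficients at $x$ are constant for $t<\tau_x$.

For displacements at $x\ne0$, write $v\preceq w$ if $v\cdot n\le w\cdot n$ for every component whose set $H$ contains $x$. We use two facts.

* **(F1)** If $0\preceq v\preceq w$, then $|v|\le|w|$.
* **(F2)** For $x$ outside rings 0 and 1, there is a component whose $H$ contains $x$ and all its neighbors $y$, and for which $u_y\succeq0$ implies $f_y\ge|u_y|/4$.

In (a) both are obvious, since all displacements are parallel to $n$. In (b), a vector $v\succeq0$ at $x$ lies within $30^\circ$ of $x$, which gives (F1). For (F2), choose $n$ within $15^\circ$ of $x$. Each neighbor lies within $30^\circ$ of $x$, and $\cos75^\circ>1/4$.

Throughout, $C$ denotes absolute constants.

## 3. The Wave Ahead of a Fast Crack

Define $\omega\in(0,\pi)$ by $2\cos\omega=2-K$. The Green function of $\Delta^2+K$ is

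$$G(g)=\frac{\sin g\omega}{\sin\omega}\quad(g\ge1),\qquad G(g)=0\quad(g\le0).$$

It changes sign. Let $G_m$ be its $m$-fold convolution.

**Lemma 1.** *Let $P\ge2$ be an integer with $P\sqrt K\le1/4$, and put $C_1=4e^6$.*

1. *For all $g\ge1$, $|G(g)|\le g$ and $|\Delta G(g)|\le2$. For $1\le g\le P$, $\Delta G(g)\ge1/2$.*
2. *$G_m(g)\ge0$ for $g\le2mP$.*
3. *$G_{m+1}(g+P)\le C_1P^2G_m(g)$ for $mP\le g\le(m+1)P$.*

*Proof.* Part 1 follows from $|\sin g\omega|\le g\sin\omega$, from $\Delta G(g)=\cos((g-\frac12)\omega)/\cos(\omega/2)$, and from $P\omega\le\pi/8$.

The generating function of $G_m$ is $z^m(1-2z\cos\omega+z^2)^{-m}$. Thus $G_m(g)$ vanishes for $g<m$, and otherwise equals the Gegenbauer polynomial $C^{(m)}_{g-m}(\cos\omega)$. The three-term recurrence [14] reads

$$(g-m)G_m(g)=(2-K)(g-1)G_m(g-1)-(g+m-2)G_m(g-2).$$

We claim that $r(g)=G_m(g)/G_m(g-1)$ satisfies

$$g-\frac m2\le(g-m)\,r(g)\le g+m-1\qquad(m<g\le2mP). \tag{6}$$

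This holds at $g=m+1$, where $r=(2-K)m$. Inserting the upper bound for $r(g-1)$ into the recurrence gives the upper bound for $r(g)$. Inserting the lower bound gives

$$(g-m)r(g)\ge g-\frac m2-K(g-1)+\frac{m(3m-2)}{4(g-1-m/2)}.$$

The last two terms have a nonnegative sum, because $Kg^2\le m^2/4$. This proves (6) and part 2.

Differentiating the generating function gives

$$gG_m(g)=m\,[G_{m+1}(g+1)-G_{m+1}(g-1)].$$

In the range of part 3, the lower bound in (6) shows that the bracket is at least $G_{m+1}(g)/(2P)$. Hence $G_{m+1}(g)\le4P^2G_m(g)$. By the upper bound in (6), increasing $g$ by $P$ multiplies $G_{m+1}$ by at most $(1+3/(P-1))^P\le e^6$. ∎

A signal traveling ahead of the crack must pass each site before the crack arrives there. For integer deadlines $b=(b_0,\dots,b_n)$ we therefore define

$$Z(b)=\sum\ \prod_{i=1}^nG(t_i-t_{i-1}),$$

where the sum runs over integers with $t_0=b_0$, $t_n=b_n$ and $t_i\le b_i$. Call $b$ *$P$-admissible* if $b_i-b_{i-1}\le P$ for all $i$. Negative increments are allowed.

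Call an admissible $b$ *straight* if every increment after the first equals $P$. For straight $b$ we write $Z(b)=Z_n(a)$, where $a=b_1-b_0\le P$.

**Lemma 2.** *For $P$ as in Lemma 1, $Z(b)\ge0$ for every $P$-admissible $b$. Moreover,*

$$Z_{n+1}(a)\le C_1P^2Z_n(a). \tag{7}$$

*Proof.* We begin with straight sequences. Let $U_m(x)$ be the sum of $\prod_i G(g_i)$ over all $(g_1,\dots,g_m)$ such that $\sum_i(g_i-P)=x$ and every terminal partial sum of the numbers $g_i-P$ is nonnegative. Put $U_0=\delta_0$. Then $Z_n=G*U_{n-1}$.

Let $p_m(x)=G_m(mP+x)$ for $x\ge0$, and $p_m(x)=0$ for $x<0$. When $G$ is replaced by a probability distribution, the Spitzer–Baxter identity [12,13] states that

$$\sum_{m\ge0}y^mU_m=\exp\Big(\sum_{m\ge1}\frac{y^m}{m}\,p_m\Big),$$

with convolution as the product. Equivalently,

$$mU_m=\sum_{j=1}^mp_j*U_{m-j}. \tag{8}$$

At fixed $m$ and $x$, both sides of (8) are homogeneous polynomials of degree $m$ in finitely many values $G(g)$. Hence (8) also holds for our signed $G$.

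By Lemma 1, every $p_j$ is nonnegative on $[0,P]$. By (8), so is every $U_m$. Since $G$ is nonnegative and nondecreasing up to $P$, the same is true of $Z_n$. Lemma 1(3) and (8) further give

$$nU_n\le p_1*U_{n-1}+C_1P^2(n-1)U_{n-1}\quad\text{on }[0,P].$$

Convolve this with $G$, and use the monotonicity of $Z_n$ and $\sum_{x=0}^Pp_1(x)\le3P^2$. The result is (7).

If $b$ is not straight, choose $1\le i<n$ with $b_{i+1}-b_i<P$. Lowering $b_i$ by one gives an admissible sequence $b'$. Separating the terms with $t_i=b_i$ yields

$$Z(b)=Z(b')+Z(b_0,\dots,b_i)\,Z(b_i,\dots,b_n). \tag{9}$$

The product is nonnegative by induction on $n$. Admissibility keeps $b_i\ge b_n-(n-i)P$, so finitely many such steps lead to a straight sequence. ∎

We also need the signal to grow in time. Fix a multiple $M$ of 8 such that $\rho:=128C_1/M^2\le10^{-3}$.

**Lemma 3.** *Let $P\ge2$, $Q=MP$, $Q\sqrt K\le1/4$ and $\lambda=1/(8Q)$. For every $P$-admissible $b$,*

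$$0\le Z(b_0,\dots,b_{n-1},b_n-1)\le(1-\lambda)Z(b).$$

*Proof.* Denote the middle quantity by $Z^-(b)$. It is nonnegative by Lemma 2. The difference $D=(1-\lambda)Z-Z^-$ satisfies

$$D(b)=D(b')+Z(b_0,\dots,b_i)\,D(b_i,\dots,b_n),$$

exactly as in (9). By induction on the length, it is enough to treat straight sequences. A sequence with one step is covered by Lemma 1(1).

Take a straight sequence with $n+1\ge2$ steps, and put

$$w_d=Z(b_0,\dots,b_{n-1},b_n-d)\ge0,\qquad F=\sum_{d\ge0}w_d.$$

Then

$$Z=\sum_dw_d\,G(P+d),\qquad Z-Z^-=\sum_dw_d\,\Delta G(P+d). \tag{10}$$

We show that large $d$ carry little weight. For $j\ge2$, let $F_j$ be the sum of $w_d$ over those $d$ with $\lceil2d/Q\rceil=j$.

First consider any $Q$-admissible $c=(c_0,\dots,c_m)$ with $m\ge2$. We have

$$Z(c)=\sum_{s\le c_{m-1}}Z(c_0,\dots,c_{m-2},s)\,G(c_m-s).$$

The terms with $s\le c_m-Q$ add up to $Z(c_0,\dots,c_{m-2},c_m-Q,c_m)$. This is nonnegative by Lemma 2, applied with $Q$. Each remaining term is nonnegative by itself. We may therefore bound $Z(c)$ from below by keeping any selection of terms whose last gap is less than $Q$. The same step can then be repeated on the preceding gaps.

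Apply this to the last $j$ gaps of $Z_{n+j}(a)$. For each $d$ counted in $F_j$, keep the times

$$t_{n+i}=b_n-d+\lfloor i(P+d/j)\rfloor+\delta_i\qquad(0\le i\le j),$$

where $\delta_0=\delta_j=0$ and the other $\delta_i$ range over $\{0,\dots,Q/8-1\}$.

Since $Q/4<d/j\le Q/2$, all these gaps lie strictly between $P+Q/8$ and $Q$. The deadlines are thus respected, and each factor $G$ is at least $Q/16$. Together with (7), this gives

$$(Q/16)^j(Q/8)^{j-1}F_j\le Z_{n+j}(a)\le(C_1P^2)^{j-1}Z.$$

Hence $F_j\le16\rho^{j-1}Z/Q$. The first formula in (10) now gives

$$Z\le QF+\sum_{j\ge2}jQF_j\le QF+Z/2.$$

It follows that $Z\le2QF$ and $\sum_{j\ge2}F_j\le F/10$. The second formula in (10) and Lemma 1(1), applied with $Q$, then yield

$$Z-Z^-\ge\tfrac12\cdot\tfrac9{10}F-2\cdot\tfrac1{10}F=\tfrac14F\ge\lambda Z.\qquad∎$$

These lemmas give the required maximum principle.

**Proposition 4.** *Let $P=T+1$ and $\lambda$ be as in Lemma 3. Let $f$ be a component, and fix $t\ge1$. Assume that*

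* *the values of $\min(\tau_x,t)$ at neighboring sites differ by at most $T$;*
* *$f_y(s)\ge0$ whenever $y\in H$, $\tau_y\le s<t$, and $y$ has a neighbor $z$ with $\tau_z>s$.*

*Then $0\le f_x(t-1)\le(1-\lambda)f_x(t)$ for all $x\in H$ with $\tau_x\ge t$.*

*Proof.* Put $B_{xy}=k_{xy}$ for neighbors in $H$, and $B_{xx}=K-q_x(0)\ge0$. A site with $\tau_x>0$ has zero initial data. Hence (5) gives

$$f_x(r)=\sum_{0\le s<r}G(r-s)\sum_yB_{xy}f_y(s)\qquad(r\le\tau_x).$$

Substitute this formula into itself whenever $s<\tau_y$. After finitely many substitutions,

$$f_x(t)=\sum_{x_0,\dots,x_n=x}\ \sum_{\tau_{x_0}\le s<t}f_{x_0}(s)\Big(\prod_{i=1}^nB_{x_ix_{i-1}}\Big)Z(s,b_1,\dots,b_{n-1},t),$$

where $b_i=\min(\tau_{x_i},t)-1$. The same formula with $Z^-$ in place of $Z$ represents $f_x(t-1)$.

By the first assumption, all these sequences are $(T+1)$-admissible. A term vanishes unless $\tau_{x_1}>s$, and in that case $f_{x_0}(s)\ge0$ by the second assumption. Lemma 3 now applies term by term. ∎

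## 4. The Growth Process

We now show that the breaking rule maintains the assumptions of Proposition 4. Suppose that

$$0<\eta\le10^{-3},\quad\sqrt k\le\alpha<1,\quad T=\Big\lceil\frac{C_0}{1-\alpha}\log\frac1{\eta k_-}\Big\rceil,\quad kT^2\le c_0. \tag{11}$$

The absolute constant $C_0$ is chosen large, and then $c_0\le1$ is chosen small. Put

$$W=\Big\lceil\frac{400}{1-\alpha}\Big\rceil,\quad V=3W,\quad\beta=\frac{\alpha\eta k_-}{120W},\quad\delta=\frac1{2T},\quad\lambda=\frac1{8M(T+1)}.$$

For large $C_0$ we have $T\ge2V$, and hence $W\le k^{-1/2}$. Thus $200V/\beta\le C/(\eta k_-^{5/2})$, and large $C_0$ also ensures

$$T\ge1+V\log_2(200V/\beta). \tag{12}$$

Small $c_0$ ensures $M(T+1)\sqrt K\le1/4$. This in turn implies $KT^2\le1/8$, $kW^2\le1/900$ and $36\sqrt k\le1/5$.

We measure the excitation of the network by

$$\Theta(t)=\max_{\text{bonds}}\ \max\{|e(t)|,\ W|\Delta e(t)|\}.$$

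The maximum runs over the bonds that are intact at time $t$, before any inspection at that time. In particular $\Theta(0)=A$. By (3), a bond that remains intact satisfies

$$|\Delta^2e(t)|\le12k\max_{\text{intact bonds}}|e(t)|. \tag{13}$$

**Lemma 5.** *We have $\Theta(t)\le5\Theta(t_0)$ for $t_0\le t\le t_0+V$. Suppose also that, at each inspection $t$ strictly inside this interval, all intact bonds off the surface have elongation at most $\Theta(t)/1000$. Then $\Theta(t_0+V)\le\Theta(t_0)/2$.*

*Proof.* If $\Theta(t_0)=0$, then $\Theta$ stays zero. Otherwise normalize $\Theta(t_0)=1$. Induction with (13) gives, throughout the interval,

$$|\Delta e|\le1/W+60kV\le1.2/W,\qquad|e|\le5.$$

At an inspection $t\in[t_0+2,\,t_0+V-2]$, every surviving bond has elongation at most $\max\{\alpha l_m(t),0.005\}$. Therefore

$$l_m(t+2)\le\max\{\alpha l_m(t),0.005\}+2.4/W.$$

After $j$ iterations, $l_m\le5\alpha^j+0.011$. Since $\alpha^{W/2}\le e^{-200}$, all elongations are at most $0.02$ on $[t_0+2W,\,t_0+3W]$.

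Over these last $W$ steps, the mean of $\Delta e$ has modulus at most $0.04/W$, and $\Delta e$ varies by at most $60kW$. At the final time this gives $W|\Delta e|\le0.04+60kW^2<1/2$. ∎

The floor in (4) is needed only for the following estimate. At an inspection $t$, put $\mu=\max\{l_m(t),l_m(t-2)\}$. The identity $2e(t-1)=e(t)+e(t-2)-\Delta^2e(t-1)$ and (13) give $\max|e(t-1)|\le2\mu$. Hence $\Theta(t)\le3W\mu$, and

$$\theta(t)\ge\frac{\alpha\eta}{3W}\,\Theta(t). \tag{14}$$

Fragments behind the crack may oscillate, so we must single out the sites that can still influence its advance. Define

$$h(t)=\min_{0\le s\le t}2^{-(t-s)/V}\Theta(s).$$

Then $h\le\Theta$ and $h(t+1)\le2^{-1/V}h(t)$. Call $x\ne0$ *active at time $t$* if

$$|u_x(s)|\le100Vh(s)\quad\text{for all }0\le s<t.$$

A site that is active at $t$ is also active at all earlier times.

**Proposition 6.** *Under (11), the following statements hold for every $t\ge0$.*

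* **(A)** *$\Theta(t)\le10h(t)$.*
* **(B)** *If $x$ is active at $t$, then $t\le\tau_x+T$ and $0\preceq u_x(t-1)\preceq(1+\delta)u_x(t)$.*
* **(C)** *If $\tau_x\ge t\ge1$, then $0\preceq u_x(t-1)\preceq(1-\lambda)u_x(t)$ and $|u_x(t)|\le\Theta(t)/2000$.*
* **(D)** *If $\tau_x=t$ and $x\ne0$, then $|u_x(t)|\ge\beta h(t)>0$.*
* **(E)** *The values of $\min(\tau_x,t)$ at neighboring sites differ by at most $T$.*

*Proof.* All statements hold at $t=0$. Let $t\ge1$, and assume them at all earlier times.

*Step 1: decay.* By (C), the hypothesis of Lemma 5 holds at every inspection before $t$. For $s\le t$ we therefore have $\Theta(t)\le5\cdot2^{-\lfloor(t-s)/V\rfloor}\Theta(s)$. This gives (A).

*Step 2: two properties of active sites.*

(i) If $\tau_x\ge t$, then every site $z$ joined to $x$ by at most two bonds intact at time $t-1$ is active at $t$. Indeed, (A) and (C) give $|u_z(s)|\le3\Theta(s)\le30h(s)$ for $s<t$. The same property holds with $t$ replaced by any earlier positive time.

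(ii) If $x$ is active at $s+1\le t$ and the bond $xz$ is intact at time $s$, then $z$ is active at $s$. Indeed, for $r<s$, statements (A), (B) and (F1) give

$$|u_z(r)|\le(1+\delta)|u_x(r+1)|+\Theta(r)\le\big[100V(1+\delta)2^{-1/V}+10\big]h(r).$$

The bracket is at most $100V$, because $(1+\delta)2^{-1/V}\le1-1/(4V)$.

*Step 3: the crack is fast.* Let $x$ be active at $t$, with $\tau_x<t$. We use (D), (B) at earlier times, and $(1+\delta)^T\le2$. They give

$$\beta h(\tau_x)\le|u_x(\tau_x)|\le2|u_x(t-1)|\le200V\,2^{-(t-1-\tau_x)/V}h(\tau_x).$$

Since $h(\tau_x)>0$, inequality (12) implies $t\le\tau_x+T$. This is the first part of (B).

Now let $x,y$ be neighbors with $\tau_x<t':=\min(\tau_y,t)$. By (i), $x$ is active at $t'$. Thus $t'\le\tau_x+T$, which proves (E).

*Step 4: positivity.* The first assumption of Proposition 4 is (E). The second follows from (i) and from (B) at earlier times. Applying the proposition to each component gives the first part of (C). It also gives the rest of (B) when $\tau_x\ge t$.

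Next let $x$ be active at $t$, with $\tau_x<t$, and take a component defined at $x$. We have $\Delta f_x(\tau_x)\ge0$, by (C) or by the initial condition. For $\tau_x\le s<t$, every neighbor still attached to $x$ is active at $s$, by (ii). Its term in (5) is therefore nonnegative, and

$$\Delta^2f_x(s)\ge-Kf_x(s)\ge-2Kf_x(t-1).$$

Summing over at most $T$ times gives

$$f_x(t)\ge(1-2KT)f_x(t-1)\ge f_x(t-1)/(1+\delta).$$

Since $f_x(t-1)\ge0$ by induction, this completes (B).

*Step 5: the uncracked region is quiet.* Let $\tau_x\ge t$, and let $y$ be $x$ or one of its neighbors. By (i), $y$ is active at $t$. Apply (C) up to time $\min(\tau_y,t)$, and (B) during the remaining at most $T$ steps. This gives

$$|u_y(s)|\le C(1-\lambda)^{t-s}|u_y(t)|\le C(1-\lambda)^{t-s}\big(|u_x(t)|+\Theta(t)\big)$$

for $0\le s\le t$. Summing (3) twice from zero initial data yields

$$|u_x(t)|\le Ck\lambda^{-2}\big(|u_x(t)|+\Theta(t)\big).$$

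Since $k\lambda^{-2}\le Cc_0$, the second part of (C) follows for small $c_0$.

*Step 6: a newly cracked site has been set in motion.* Let $\tau_x=t$. Then a bond $xy$ with $\tau_y<t$ breaks at time $t$, so $|u_x(t)-u_y(t)|>\theta(t)$. In particular $\Theta(t)>0$, and $h(t)>0$ by (A).

If $|u_x(t)|\ge\theta(t)/2$, then (D) follows from (14). Otherwise,

$$|u_y(t)|\ge\theta(t)/2\ge\alpha l_m(t)/2.$$

The site $y$, and every site $z$ attached to it at time $t-1$, are active at $t$ by (i). Therefore

$$|u_z(t-1)|\le2|u_z(t)|\le2|u_y(t)|+2l_m(t)\le6|u_y(t)|/\alpha.$$

Also $|u_y(t-2)|\le2|u_y(t-1)|$. Equation (3) at $y$ now gives

$$|u_y(t)|\le4|u_y(t-1)|+(36k/\alpha)\,|u_y(t)|.$$

Since $36k/\alpha\le36\sqrt k\le1/5$, we obtain $|u_y(t-1)|\ge\theta(t)/10$.

Take the component provided by (F2) for $x$. All neighbors of $x$ have $f\ge0$ at time $t-1$, and $0\le f_x(t-2)\le f_x(t-1)$. Hence (5) and (14) give

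$$|u_x(t)|\ge f_x(t)\ge k_-f_y(t-1)\ge k_-\theta(t)/40\ge\beta h(t).$$

This proves (D) and closes the induction. ∎

## 5. Results

**Theorem 1.** *There are absolute constants $C_0,c_0>0$ with the following property. Consider the shock limit in case (a) or (b), with any amplitude $A>0$ and parameters satisfying (11). Then:*

1. *Neighboring sites satisfy $|\tau_x-\tau_y|\le T$.*
2. *At time $t$, the set of cracked sites contains the full hexagon of radius $1+\lfloor t/T\rfloor$ and lies in the hexagon of radius $1+t/2$.*
3. *The largest elongation satisfies $l_m(t)\le10A\,2^{-t/V}$, where $V=3\lceil400/(1-\alpha)\rceil$.*
4. *For $t\ge2$ we have $R_G^2/T^2\le N\le CR_G^2$. In particular,*

$$D_f=2.$$

*Proof.* Part 1 follows from (E) as $t\to\infty$. The crack advances by at most one ring per inspection. Hence $2(n-1)\le\tau_x\le T(n-1)$ on ring $n\ge1$, which is part 2. Part 3 follows from (A).

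A hexagon of radius $r$ has more than $3r^2$ sites, and a broken bond accounts for at most two cracked sites. Thus $N\ge t^2/T^2$, while $R_G\le1+t/2\le t$. Finally, at least half of the broken bonds lie within $\sqrt2R_G$ of their center of mass, so $N\le CR_G^2$. ∎

For bounded contrast $k/k_-$, and $\eta$ any fixed positive power of $k$, condition (11) gives the range (2). The constant in (2) then depends on the contrast and on that power. The crack speed is at least $1/T\ge\sqrt{k/c_0}$, a large multiple of the speed of sound.

Theorem 1 also applies to the rule with $\eta=0$ in the following form. Fix $\alpha$ and the contrast, and let $k$ be small. Then (11) permits the floor $\eta_*=\exp[-c(1-\alpha)/\sqrt k]$, with an absolute $c>0$. The two rules agree until this floor acts. So either the unmodified rule gives all the conclusions of Theorem 1, or at some inspection

$$l_m(t)<e^{-c(1-\alpha)/\sqrt k}\,l_m(t-2).$$

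We have not excluded such a collapse for every choice of couplings.

We finally restore the prestretch, in a regime where no floor is needed. Call the couplings *balanced* if $\sum_yk_{xy}(y-x)=0$ at every site. The undisturbed network is then in equilibrium. Equal couplings are balanced. So are the disordered couplings

$$k_{xy}=k_0(1+\xi_w+\xi_{w'}-\xi_x-\xi_y),$$

where $w,w'$ are the common neighbors of $x$ and $y$, and the $\xi_z$ are arbitrary with $|\xi_z|<1/4$. Each $\xi_z$ adds tension to the rim of a hexagon and removes the same tension from its spokes, which produces no net force.

**Theorem 2.** *Take $\sigma=1$, $\eta=0$ and the radial pulse, as in [1]. For balanced couplings put $\varepsilon=300kA$ and $t_0=\infty$. For arbitrary couplings fix $t_0<\infty$ and put $\varepsilon=300kA+12kt_0^2$. Suppose that*

$$0<\alpha<1-2/A-4\varepsilon.$$

*Then each inspection $t=2n\le t_0$ breaks exactly the intact bonds that meet ring $n$. For balanced couplings the crack is thus a full hexagon at all times, and $D_f=2$.*

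*Proof.* The hypothesis implies $A>2$, $\varepsilon<1/4$ and $k<1/2400$. At $t=0,1$, all elongations and displacement differences across bonds are at most $2A$. Sites of ring 1 therefore move by at most $30kA\le\varepsilon$ up to time 2.

We prove the breaking pattern by induction on time, together with the bound $|u_x(t)|\le\varepsilon$ on ring $m\ge2$ for $t\le\min(2m,t_0)$.

For balanced couplings we use the stronger hypothesis $|u_x(t)|\le\varepsilon2^{t-2m}$. The force on $x$ at a time $s<2m$ has three parts.

* Displacement differences across intact bonds to rings $\ge2$ contribute at most $30k\varepsilon\,2^{s-2m}$.
* The missing prestress of at most two inward bonds acts only for $s\ge2m-2$. It contributes at most $8k\,2^{s-2m}$.
* Displacement differences across bonds to ring 1 act only for $m=2$ and $s\le1$. They contribute at most $64kA\,2^{s-2m}$.

Summing twice, with $\sum_{j\ge1}j2^{-j}=2$, gives

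$$|u_x(t)|\le(60k\varepsilon+144kA)\,2^{t-2m}\le\varepsilon2^{t-2m}.$$

For arbitrary couplings, intact bonds among rings $\ge2$ have length at most 2, so they exert a total force of at most $12k$. Ring 1 adds at most $4kA$ at $s=0,1$, and only on ring 2. Hence $|u_x(t)|\le12kt^2+28kA\le\varepsilon$.

At $t=2$, all surface bonds have length at least $A-1-2\varepsilon$, while $l_m\le A+1+2\varepsilon$. At later inspections, all intact bonds have length in $[1-2\varepsilon,1+2\varepsilon]$. In both cases the ratio of the lower to the upper bound exceeds $\alpha$, so every surface bond breaks. ∎

## 6. Conclusions

We have derived the asymptotic dimension of shock-driven cracks in a disordered network with a relative breaking threshold. Under the hypotheses of Theorem 1, every neighbor of the crack is absorbed within a bounded time, and $D_f=2$. The coupling $k$ is the stiffness per unit mass times the square of the time step. Refining the time step for a fixed material therefore extends the space-filling regime to every $0<\alpha<1$.

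Theorem 2 shows the same dependence on $k$ in the original model. With $A=100$, any $\alpha<0.98$ and any disorder, the crack is a full hexagon up to any prescribed radius once $k$ is small enough. A relation such as (1) thus cannot hold independently of $k$.

Our constants are not sharp and do not reach the coupling $0.005$ used in [1], so we do not contradict those measurements. Three cases remain open at large times: the window $1-\alpha\lesssim\sqrt k\log(1/k)$, the radial shock in disorder without symmetry, and the prestretched network with unbalanced disorder.

## References

1. P. Ossadnik, *Cellular automaton for the fracture of elastic media*, arXiv:cond-mat/9211015 (1992).
2. E. Louis and F. Guinea, *Europhys. Lett.* **3**, 871 (1987).
3. G. Caldarelli, R. Cafiero and A. Gabrielli, *Dynamics of fractures in quenched disordered media*, arXiv:cond-mat/9801065 (1998).
4. H. Kesten, *J. Phys. A* **20**, L29 (1987).
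5. I. Losev and S. Smirnov, *How long are the arms in DBM?*, arXiv:2307.14931 (2023).
6. A. Dembo and M. Junge, *Diffusion-limited aggregation: boundary, vacancies and shape exclusion*, arXiv:2610.37625 (2026).
7. F. Barra, B. Davidovitch, A. Levermann and I. Procaccia, *Laplacian growth and diffusion limited aggregation: different universality classes*, arXiv:cond-mat/0103126 (2001).
8. M. Marder, *Supersonic rupture of rubber*, arXiv:cond-mat/0504613 (2005).
9. T. M. Guozden and E. A. Jagla, *Supersonic crack propagation in a class of lattice models of mode III brittle fracture*, arXiv:cond-mat/0507168 (2005).
10. W. van Saarloos, *Phys. Rep.* **386**, 29 (2003).
11. A. Carpio, *Nonlinear stability of oscillatory wave fronts in chains of coupled oscillators*, arXiv:nlin/0404044 (2004).
12. F. Spitzer, *Trans. Amer. Math. Soc.* **82**, 323 (1956).
13. G. Baxter, *Pacific J. Math.* **10**, 731 (1960); W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971), Ch. XVIII.
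14. G. Szegő, *Orthogonal Polynomials*, 4th ed. (American Mathematical Society, 1975), Sect. 4.7.
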